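\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\renewcommand{\Pr}{\operatorname{P}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\nuG}{\nu_{\mathrm{G}}}

\title{The Gaussian Shaker Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projecting a bivariate normal sample on a rotating line produces a random sorting network whose limit is the family of Gaussian copulas. Presniakov and Tiskin [arXiv:2610.26700] asked for an intrinsic random sorting network with this limit, for instance one that is Markov in time. We construct one. It is a randomized shaker sort: independent passes run through the permutation from the left or from the right and compare adjacent entries according to coin flips.

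A necessary and sufficient condition is given for a process of this type to have the Gaussian limit, and the condition is met by exactly one choice of the parameters, up to scale. The key step is to write the Gaussian isoperimetric function as a mixture of fluxes of sequentially updated exclusion processes. This is obtained by continuing the quantile functions of symmetric beta distributions into the complex plane.

In normal scores, the trajectories of the labels converge to sine curves. We also show that the limit of the oriented swap process is not the copula of two projections of a rotation-invariant distribution with continuous margins, which addresses a second question of the same authors.

\bigskip\noindent
\textsl{AMS 2020 subject classifications}: 60K35, 60C05, 62H05\\
\textsl{Keywords}: Sorting network, Gaussian copula, Permuton, Exclusion process, Pick function
\end{abstract}

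\section{Introduction}

Let $\sigma$ be a permutation of $\{1,\ldots,n\}$, viewed as an arrangement in which position $i$ holds the label $\sigma(i)$. Its empirical copula is
\begin{equation}
\label{eq:empcop}
  C_\sigma(u,v):=\frac1n\,\#\{i\le nu\colon \sigma(i)\le nv\},\qquad (u,v)\in[0,1]^2 .
\end{equation}
Put $N=n(n-1)/2$. A \emph{sorting network} is a sequence $\sigma_0,\ldots,\sigma_N$ leading from the identity to the reverse permutation, each term being obtained from the previous one by swapping two adjacent entries. Every pair of labels is thus swapped exactly once.

Let $X$ and $Y$ be independent standard normal variables. For $\theta\in[0,\pi]$, let $\Gamma_\theta$ be the copula of $(X,X\cos\theta+Y\sin\theta)$, that is, the Gaussian copula with correlation $\cos\theta$. This family runs from $\Gamma_0(u,v)=\min(u,v)$, through the independence copula $\Gamma_{\pi/2}(u,v)=uv$, to $\Gamma_\pi(u,v)=\max(0,u+v-1)$. We say that a sequence of random sorting networks has the \emph{Gaussian limit} if
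\begin{equation}
\label{eq:gausslimit}
  \sup_{t\in[0,1]}\bigl\|C_{\sigma_{\lfloor tN\rfloor}}-\Gamma_{\pi t}\bigr\|_\infty=o_P(1),\qquad n\to\infty .
\end{equation}

One such sequence is geometric. Draw $n$ independent copies of $(X,Y)$, project them on a line which turns through the angle $\pi$, and record the successive rankings, as in Goodman and Pollack~\cite{GP}. Presniakov and Tiskin~\cite{PT} study the Gaussian copulas as a geodesic in the continuous Hecke monoid. They point out that the geometric network is defined through external random points. They ask whether there is an intrinsic random sorting network, uniform on a natural class or Markov in time, which has the Gaussian limit and hence looks uniformly random in the middle.

The standard models behave differently. For the uniformly distributed sorting network of Angel et al.~\cite{AHRV}, Dauvergne~\cite{Dauvergne} proved that the limit at half time is concentrated on a disc. In the oriented swap process of Angel, Holroyd and Romik~\cite{AHR}, each adjacent increasing pair is swapped at rate one; its limit has a singular component. The limits of the random pipe dreams of Morales et al.~\cite{MPPY}, later generalized by Defant~\cite{Defant}, also leave parts of the square empty. In contrast, $\Gamma_\theta$ has a positive density for every $\theta\in(0,\pi)$.

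The Markov property by itself is easy to arrange. Any random sorting network can be replaced by the Markov chain with the same one-step transition probabilities, without changing the law of any $\sigma_k$. For the geometric network, however, these probabilities are integrals over the external points, so nothing intrinsic is gained. What is needed is a sorting rule that makes no reference to such points.

We give a rule which only compares adjacent labels and chooses the places of comparison without looking at the permutation. It is a lazy version of the shaker sort, or bidirectional bubble sort. Passes arrive according to a Poisson process. Each pass runs through a range of positions, from the left or from the right, and with some probability $s$ puts the adjacent pair that it is visiting in decreasing order. The parameter $s$ varies from pass to pass. We show that there is a unique intensity measure for $s$, up to scale and not depending on $n$, which together with a suitable choice of the ranges produces the Gaussian limit. This answers the Markov form of the question.

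The process is defined in Section~\ref{sec:process}, where we also identify its parameters. Section~\ref{sec:asym} contains the limit theorem. In Section~\ref{sec:comp}, we compare the process with the geometric network and with the oriented swap process, and Section~\ref{sec:concl} lists what remains open. An integral representation of the normal quantile function is proved in the Appendix.

\section{The shaker process and the Gaussian copulas}
\label{sec:process}

The shaker process has two parameters: a function $a$, which determines how often each position is visited, and a measure $\nu$, which governs the coins. After defining the process, we describe its action on height functions and compute the flux of a single pass. We then match the total flux with the differential equation satisfied by the Gaussian copulas.

\subsection{Shaker process}

For $i\in\{1,\ldots,n-1\}$, the \emph{comparator} $T_i$ swaps $\sigma(i)$ and $\sigma(i+1)$ if $\sigma(i)<\sigma(i+1)$, and does nothing otherwise. Let $a\colon[0,1]\to[0,\infty)$ be continuous and positive on $(0,1)$, with maximum $\bar a$. Let $\nu$ be a nonzero measure on $(0,1)$ such that
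\[
  \kappa:=\int_0^1 s\,\nu(\dd s)<\infty .
\]

\begin{Def}
For each of the two directions, rightward and leftward, take an independent Poisson process of points $(\theta,w,s)$ in $(0,\infty)\times(0,\bar a)\times(0,1)$ with intensity $n\,\dd\theta\,\dd w\,\nu(\dd s)$. Attach to each point independent Bernoulli$(s)$ coins $(\xi_i)_{i\in\bbZ}$. The corresponding \emph{pass} takes place at time $\theta$. It applies the comparators $T_i$ for which $a(i/n)\ge w$ and $\xi_i=1$, in increasing order of $i$ if it is rightward and in decreasing order if it is leftward. The \emph{shaker process} $\Sigma_n(\theta)$, $\theta\ge0$, is the result of applying the passes up to time $\theta$ to the identity permutation.
\end{Def}

The comparator $T_i$ is applied at the times of a Poisson process with rate $2n\kappa\,a(i/n)$. Hence only finitely many passes in a bounded time interval apply a comparator, even if $\nu$ is infinite, and $\Sigma_n$ is a time-homogeneous Markov chain on the permutations. In algebraic terms, it is a random walk on the $0$-Hecke monoid.

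If $\sigma(i)<\sigma(i+1)$, then any pass that contains $T_i$ performs at least one swap on $\sigma$. Since each swap creates one inversion, the chain reaches the reverse permutation almost surely. Its swaps, listed in order, form a sorting network, which we call the \emph{shaker network}.

\subsection{Preliminaries on height functions}

A \emph{height function} is a real function $h$ on an interval of integers whose increments $\eta_i=h(i)-h(i-1)$ belong to $\{0,1\}$. For a permutation $\sigma$ and a fixed $v$, the function $h(i)=nC_\sigma(i/n,v)$ is a height function on $\{0,\ldots,n\}$, with $\eta_i=1$ exactly when $\sigma(i)\le nv$. The comparator $T_i$ turns $(\eta_i,\eta_{i+1})=(1,0)$ into $(0,1)$ and leaves the other pairs unchanged. This is the link with exclusion processes used in~\cite{AHR}. Equivalently, $T_i$ changes $h$ at $i$ only, and
\begin{equation}
\label{eq:comparator}
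  (T_ih)(i)=\max\{h(i-1),\,h(i+1)-1\}.
\end{equation}
We use \eqref{eq:comparator} to define $T_i$ on every height function whose domain contains $i-1$ and $i+1$.

\begin{Lem}
\label{lem:height}
Let $S$ be a finite sequence of comparators, and let $g$ and $h$ be height functions on the same interval.
\begin{enumerate}[(i)]
\item We have $\|Sg-Sh\|_\infty\le\|g-h\|_\infty$.
\item If $S'$ is obtained from $S$ by deleting some comparators, then $Sh\le S'h$.
\item If $S'$ is obtained from $S$ by deleting $k$ passes, then $S'h\le Sh+k$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{eq:comparator}, each $T_i$ preserves the pointwise order and commutes with the addition of constants. This gives (i) and, since $T_ih\le h$, also (ii). A pass uses each comparator at most once, so it lowers a height function by at most one. Together with (i), this gives (iii).
\end{proof}

\subsection{Flux of a pass}

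A pass with parameter $s\in(0,1)$ can also be applied on all of $\bbZ$, using every $T_i$ with $\xi_i=1$. Indeed, the successful coins form finite blocks, and comparators in different blocks commute. The next lemma is well known for the exclusion process with ordered sequential update (Rajewsky et al.~\cite{RSSS}). We include the short proof.

\begin{Lem}
\label{lem:stationary}
Let $p\in(0,1)$, and let $h$ be a height function on $\bbZ$ whose increments are independent Bernoulli$(p)$ variables, independent of the coins. After a pass on $\bbZ$ with parameter $s$, the increments have the same joint law. The probability that $h(0)$ is lowered is
\[
  \frac{sp(1-p)}{1-s(1-p)}\quad\text{for a rightward pass,}\qquad
  \frac{sp(1-p)}{1-sp}\quad\text{for a leftward pass.}
\]
Both probabilities are at most $s$.
\end{Lem}

\begin{proof}
Consider a rightward pass and put $\beta=p/\{1-s(1-p)\}$, so that
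\[
  \beta(1-p)(1-s)=p(1-\beta).
\]
Suppose that $\eta_i$ and $\eta_{i+1}$ are independent Bernoulli variables with parameters $\beta$ and $p$, and apply $T_i$ with probability $s$. The pairs $(1,1)$ and $(0,0)$ keep their probabilities $p\beta$ and $(1-p)(1-\beta)$, and the pair $(1,0)$ now has probability $p(1-\beta)$. Hence the two variables are again independent, with parameters $p$ and $\beta$.

Start the pass at $-m$, after replacing $\eta_{-m}$ by an independent Bernoulli$(\beta)$ variable. By induction, the pass leaves independent Bernoulli$(p)$ increments behind it, and it performs a swap at $0$ with probability $s\beta(1-p)$. To the right of its first failed coin, this modified pass agrees with the original one. Letting $m\to\infty$ proves the claims for a rightward pass. The substitution $\eta_i\mapsto1-\eta_{1-i}$ exchanges the two directions and replaces $p$ by $1-p$.
\end{proof}

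We therefore define the \emph{flux} of the measure $\nu$ by
\begin{equation}
\label{eq:flux}
  f_\nu(p):=\int_0^1\left\{\frac{sp(1-p)}{1-sp}+\frac{sp(1-p)}{1-s(1-p)}\right\}\nu(\dd s),\qquad p\in[0,1].
\end{equation}
Note that $0\le f_\nu\le2\kappa$.

\subsection{Gaussian copulas}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Put $Q=\Phi^{-1}$, and let
\[
  I(p):=\varphi\{Q(p)\},\qquad I(0)=I(1)=0,
\]
be the Gaussian isoperimetric function. For $u,v\in(0,1)$ and $\theta\in(0,\pi)$, conditioning on the first coordinate gives
\[
  \partial_u\Gamma_\theta(u,v)=\Phi\left\{\frac{Q(v)-Q(u)\cos\theta}{\sin\theta}\right\}.
\]
The derivative of the bivariate normal distribution function with respect to the correlation equals the bivariate normal density (Plackett~\cite{Plackett}). At the point $(Q(u),Q(v))$, this density is $I(u)\,I\{\partial_u\Gamma_\theta(u,v)\}/\sin\theta$. Consequently,
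\begin{equation}
\label{eq:HJ}
  \partial_\theta\Gamma_\theta(u,v)=-I(u)\,I\{\partial_u\Gamma_\theta(u,v)\}.
\end{equation}
We set $\Gamma_\theta=\Gamma_\pi$ for $\theta>\pi$. By \eqref{eq:HJ}, $\Gamma_\theta$ is nonincreasing in $\theta$ and
\begin{equation}
\label{eq:Lip}
  \|\Gamma_\theta-\Gamma_{\theta'}\|_\infty\le|\theta-\theta'|/(2\pi).
\end{equation}

Equation \eqref{eq:HJ} suggests choosing $a=I$ and $f_\nu=I$. The second requirement is restrictive, because every flux \eqref{eq:flux} extends analytically to the slit plane
\[
  \Omega:=\bbC\setminus\{(-\infty,0]\cup[1,\infty)\}.
\]
In the Appendix we show that $Q$ extends to $\Omega$ as well, and this leads to the following result.

\begin{Prop}
\label{prop:mixture}
There is a unique measure $\nuG$ on $(0,1)$ with $\int s\,\nuG(\dd s)<\infty$ and $f_{\nuG}=I$. It is absolutely continuous, and its density at almost every $s$ is
\begin{equation}
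\label{eq:density}
  \frac{1}{\pi s^2}\,\lim_{y\downarrow0}\,\Im\frac{\varphi\{Q(z)\}}{z(1-z)}\bigg|_{z=1/s+\ii y}.
\end{equation}
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:pick}, there is a measure $\mu$ on $[1,\infty)$, finite on bounded sets, such that
\[
  Q'(p)=\int_{[1,\infty)}\left\{\frac1{(r-p)^2}+\frac1{(r-1+p)^2}\right\}\mu(\dd r),\qquad p\in(0,1).
\]
Put $b(x)=\mu([1,x])$. We have $I'=-Q$ and $(r-p)^{-2}=\int_r^\infty2(x-p)^{-3}\,\dd x$. Hence
\[
  -I''(p)=\int_1^\infty\left\{\frac2{(x-p)^3}+\frac2{(x-1+p)^3}\right\}b(x)\,\dd x .
\]
For $x>1$, let
\[
  g_x(p):=\frac{p(1-p)}{x-p}=p+x-1-\frac{x(x-1)}{x-p},
  \qquad\text{so that}\qquad
  -g_x''(p)=\frac{2x(x-1)}{(x-p)^3}.
\]
Each of the functions $I$, $g_x$ and $g_x(1-\cdot)$ is continuous and concave on $[0,1]$, smooth in the interior, and zero at both endpoints. Each therefore satisfies
\[
  g(p)=-\int_0^1\{\min(p,y)-py\}\,g''(y)\,\dd y.
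\]
Tonelli's theorem now yields
\[
  I(p)=\int_1^\infty\{g_x(p)+g_x(1-p)\}\,\frac{b(x)}{x(x-1)}\,\dd x .
\]
After the substitution $s=1/x$, this reads $I=f_{\nuG}$ with $\nuG(\dd s)=b(1/s)\,\dd s/(1-s)$. At $p=1/2$, the integrand in \eqref{eq:flux} is at least $s/2$, so $\int s\,\nuG(\dd s)\le2I(1/2)<\infty$.

Conversely, suppose that $f_\nu=I$, and let $\tilde\nu$ be the image of $\nu$ under $s\mapsto1/s$. By analytic continuation,
\[
  \frac{\varphi\{Q(z)\}}{z(1-z)}=\int_1^\infty\left(\frac1{x-z}+\frac1{x-1+z}\right)\tilde\nu(\dd x),\qquad z\in\Omega .
\]
The integral of the second term is real and analytic near $(1,\infty)$. The Stieltjes inversion formula therefore determines $\tilde\nu$ and gives \eqref{eq:density}.
\end{proof}

\begin{Def}
The \emph{Gaussian shaker process} is the shaker process with $a=I$ and $\nu=\nuG$.
\end{Def}

\begin{Rem}
If $\nu$ vanishes near $s=1$, then $f_\nu$ has a finite slope at $0$, whereas $I'(0+)=\infty$. Thus $\nuG$ charges every neighbourhood of $1$. Passes with $s$ close to $1$ carry a label over a long distance, which is how the limit acquires full support immediately.
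\end{Rem}

\section{Asymptotics for the shaker process}
\label{sec:asym}

We regard the shaker process as a random approximation scheme for the equation $\partial_\theta C=-a(u)f_\nu(\partial_uC)$. The principle that a monotone and consistent scheme converges is due to Barles and Souganidis~\cite{BS}; see Rezakhanlou~\cite{Rez} for its use in random growth models. Since our limit is smooth in the interior, a direct argument is available. Monotonicity is Lemma~\ref{lem:height}. Consistency is proved in Subsections~\ref{subsec:hom} and~\ref{subsec:step}, and the main result, Theorem~\ref{thm:main}, follows in Subsection~\ref{subsec:main}.

\subsection{Homogeneous passes}
\label{subsec:hom}

Fix $\delta\in(0,1)$. Let $\nu_\delta$ be the restriction of $\nu$ to $(0,1-\delta]$, let $f_\delta$ be its flux, and put $c_\delta=1+2\kappa/\delta$. Consider a Poisson process of passes on the time interval $(0,\tau]$, with intensity $\dd t\,\nu_\delta(\dd s)$ in each direction. For a positive integer $L$, let $S_{\tau,L}$ be the resulting sequence of comparators $T_i$ with $|i|<L$ and $\xi_i=1$. It acts on height functions whose domain contains $\{-L,\ldots,L\}$.

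\begin{Lem}
\label{lem:hom}
Let $\tau\to\infty$ with $c_\delta\tau\le L=O(\tau)$.
\begin{enumerate}[(i)]
\item With probability tending to one, the following holds for every $h$: inserting any comparators $T_i$ with $|i|\ge L$ into $S_{\tau,L}$ does not change the value $(S_{\tau,L}h)(0)$.
\item For each $p\in(0,1)$, there is a random variable $R_\tau=o_P(\tau)$ such that, for every $h$,
\[
  \bigl|(S_{\tau,L}h)(0)-h(0)+\tau f_\delta(p)\bigr|\le\max_{|i|\le L}|h(i)-h(0)-pi|+R_\tau .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Start two markers at $A=-L$ and $B=L$. At each pass, increase $A$ by the number of consecutive successes among $\xi_{A+1},\xi_{A+2},\ldots$ before the first failure, and decrease $B$ in the same way using $\xi_{B-1},\xi_{B-2},\ldots$

We claim that, as long as $A<0<B$, the evolutions with and without the inserted comparators agree on $\{A+1,\ldots,B-1\}$. Indeed, for the updated markers, the coins at $A+1$ and $B-1$ have failed. The heights at these two points do not change during the pass, and between them the same comparators are applied in the same order. The claim follows by induction.

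The total displacement of either marker has a compound Poisson distribution, with mean and variance
\[
  2\tau\int\frac{s}{1-s}\,\nu_\delta(\dd s)\le\frac{2\kappa\tau}{\delta},
  \qquad
  2\tau\int\frac{s(1+s)}{(1-s)^2}\,\nu_\delta(\dd s)\le\frac{4\kappa\tau}{\delta^2}.
\]
Since $L$ exceeds the mean by at least $\tau$, Chebyshev's inequality proves (i).

(ii) Choose $s_0=s_0(\tau)\downarrow0$ so fast that $\tau L\int_0^{s_0}s\,\nu(\dd s)\to0$. With probability tending to one, no pass with $s\le s_0$ contributes to $S_{\tau,L}$. We may therefore discard these passes, and only finitely many remain. Let $\mathcal F$ be the $\sigma$-field generated by their times, directions and parameters.

Let $h^*$ be an independent height function on $\bbZ$ with $h^*(0)=0$ and independent Bernoulli$(p)$ increments, and apply the passes to it on all of $\bbZ$. Let $J_i$ be the total decrease of the height at $i$. Let $J_i'$ be the same quantity when only the comparators $T_j$ with $|j-i|<L$ are used. We record three facts.

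First, by Lemma~\ref{lem:stationary}, $\E(J_0\mid\mathcal F)$ is the sum over the passes of the probabilities given in that lemma. This Poisson sum has mean $\tau f_\delta(p)+o(\tau)$ and variance at most $2\kappa\tau$. Hence $\E(J_0\mid\mathcal F)/\tau\to f_\delta(p)$ in $L^2$.

Second, the argument for (i) gives $\Pr(J_i\ne J_i')\to0$. Both variables are bounded by the number of successful coins at $i$, which is Poisson with mean at most $2\kappa\tau$. By the Cauchy--Schwarz inequality, $\E(J_i-J_i')^2=o(\tau^2)$, uniformly in $i$.

Third, $J_{2L}-J_0$ is the sum of the increments $\eta_1,\ldots,\eta_{2L}$ before the passes minus the same sum after the passes. Both sums are Binomial$(2L,p)$ by Lemma~\ref{lem:stationary}, so $\E(J_{2L}-J_0)^2\le2L$.

Given $\mathcal F$, the variables $J_0'$ and $J_{2L}'$ are independent and identically distributed, as they depend on disjoint sets of increments and coins. By the second and third facts,
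\[
  \E\{\Var(J_0'\mid\mathcal F)\}=\tfrac12\,\E(J_{2L}'-J_0')^2=o(\tau^2).
\]
By the first and second facts, $\E(J_0'\mid\mathcal F)/\tau\to f_\delta(p)$ in $L^2$. Therefore
\[
  (S_{\tau,L}h^*)(0)=-J_0'=-\tau f_\delta(p)+o_P(\tau).
\]
Moreover, $\max_{|i|\le L}|h^*(i)-pi|=O_P(\sqrt L)$ by Kolmogorov's inequality. It remains to apply Lemma~\ref{lem:height}(i) to $h-h(0)$ and $h^*$ on $\{-L,\ldots,L\}$.
\end{proof}

\subsection{Short time intervals}
\label{subsec:step}

We return to the shaker process. Let $\omega$ be the modulus of continuity of $a$, and put $\gamma(\delta)=\nu((1-\delta,1))$. Note that $\gamma(\delta)\to0$ as $\delta\downarrow0$.

\begin{Prop}
\label{prop:step}
Fix $\theta\ge0$, $\Delta>0$ and $\delta,p\in(0,1)$, and put $r=c_\delta\bar a\Delta$. Let $u$ be such that $[u-r,u+r]\subset(0,1)$, and write $i_n=\lfloor nu\rfloor$ and $L=\lceil nr\rceil$. Let $S$ be the sequence of comparators applied during $(\theta,\theta+\Delta]$. Then, for every height function $h$ on $\{0,\ldots,n\}$,
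\begin{multline*}
  \left|\frac{(Sh)(i_n)-h(i_n)}{n}+\Delta\,a(u)f_\nu(p)\right|\\
  \le\frac1n\max_{|k|\le L}|h(i_n+k)-h(i_n)-pk|
  +\Delta\{2\kappa\,\omega(r)+4\bar a\,\gamma(\delta)\}+o_P(1)
\end{multline*}
as $n\to\infty$, where the $o_P(1)$ term does not depend on $h$.
\end{Prop}

\begin{proof}
Let $S'$ be obtained from $S$ by deleting the passes with $s>1-\delta$. Their number is Poisson with mean $2n\Delta\bar a\gamma(\delta)$. By Lemma~\ref{lem:height}(ii)--(iii),
\[
  n^{-1}\|Sh-S'h\|_\infty\le2\Delta\bar a\gamma(\delta)+o_P(1).
\]

Let $a_-$ and $a_+$ be the minimum and the maximum of $a(i/n)$ over the window $|i-i_n|<L$. Let $S_\pm$ consist of the comparators in the window that have a successful coin in one of the remaining passes with $w\le a_\pm$. Up to a translation by $i_n$, the sequence $S_\pm$ has the law of $S_{\tau_\pm,L}$ with $\tau_\pm=n\Delta a_\pm$. As $a_-$ stays away from zero, we have $c_\delta\tau_\pm\le L=O(\tau_\pm)$.

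The sequence $S_-$ is obtained from $S'$ by deleting comparators. The sequence $S'$ is obtained by deleting comparators from a sequence which consists of $S_+$ and of comparators outside the window. By Lemmas~\ref{lem:height}(ii) and~\ref{lem:hom}(i), with probability tending to one,
\[
  (S_+h)(i_n)\le(S'h)(i_n)\le(S_-h)(i_n)\qquad\text{for all }h.
\]
Apply Lemma~\ref{lem:hom}(ii) to both bounds. The result follows because $|a_\pm-a(u)|\le\omega(r)+o(1)$, $f_\delta\le2\kappa$ and $0\le f_\nu-f_\delta\le2\gamma(\delta)$.
\end{proof}

\subsection{Convergence to the Gaussian copulas}
\label{subsec:main}

We can now decide which shaker processes converge to the Gaussian copulas.

\begin{Thm}
\label{thm:main}
The shaker process with parameters $a$ and $\nu$ satisfies
\begin{equation}
\label{eq:main}
  \sup_{\theta\ge0}\bigl\|C_{\Sigma_n(\theta)}-\Gamma_\theta\bigr\|_\infty=o_P(1),\qquad n\to\infty,
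\end{equation}
if and only if $a=cI$ and $\nu=\nuG/c$ for some $c>0$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:mixture}, the condition on the parameters is equivalent to
\begin{equation}
\label{eq:match}
  a(u)f_\nu(p)=I(u)I(p),\qquad u,p\in(0,1).
\end{equation}
Fix $v\in(0,1)$, and consider the height functions
\[
  h_\theta(i)=nC_{\Sigma_n(\theta)}(i/n,v),\qquad g_\theta(i)=\lfloor n\Gamma_\theta(i/n,v)\rfloor,\qquad i\in\{0,\ldots,n\}.
\]

Suppose first that \eqref{eq:match} holds, and put $e(\theta)=n^{-1}\|h_\theta-g_\theta\|_\infty$. The difference of two height functions, divided by $n$, is a $1$-Lipschitz function of $i/n$. Hence a constant bound on it which holds up to $o_P(1)$ at $\lfloor nu\rfloor$, for each fixed $u$ in an interval, holds up to $o_P(1)$ uniformly on that interval. We use this fact twice below.

Let $\eps\in(0,1/4)$. The decrease $h_0(i)-h_\eps(i)$ is at most the number of applications of $T_i$ up to time $\eps$, which is Poisson with mean at most $2n\kappa\bar a\eps$. Together with \eqref{eq:Lip}, this gives
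\begin{equation}
\label{eq:start}
  e(\eps)\le(1+2\kappa\bar a)\eps+o_P(1).
\end{equation}

The function $(u,\theta)\mapsto\Gamma_\theta(u,v)$ is smooth on $[\eps/2,1-\eps/2]\times[\eps,\pi-\eps]$. Let $D$ bound its second derivatives there. Choose $\delta$ such that $4\bar a\gamma(\delta)\le\eps$. Then choose an integer $m$ so large that $\Delta=(\pi-2\eps)/m$ and $r=c_\delta\bar a\Delta$ satisfy
\[
  \Delta\le\eps,\qquad r<\eps/2,\qquad2\kappa\,\omega(r)\le\eps,\qquad D(r^2+\Delta^2)\le\eps\Delta .
\]
Put $\theta_k=\eps+k\Delta$, and for $k\in\{0,\ldots,m-1\}$ let $S_k$ be the sequence of comparators applied during $(\theta_k,\theta_{k+1}]$.

For $u\in[\eps,1-\eps]$, apply Proposition~\ref{prop:step} to $h=g_{\theta_k}$ with $p=\partial_u\Gamma_{\theta_k}(u,v)\in(0,1)$. The first term of the bound is at most $Dr^2+o(1)$. Moreover, by \eqref{eq:HJ} and \eqref{eq:match},
\[
  \bigl|\Gamma_{\theta_{k+1}}(u,v)-\Gamma_{\theta_k}(u,v)+\Delta\,a(u)f_\nu(p)\bigr|\le D\Delta^2 .
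\]
It follows that
\[
  \max_{\eps n\le i\le(1-\eps)n}\ n^{-1}\bigl|(S_kg_{\theta_k})(i)-g_{\theta_{k+1}}(i)\bigr|\le3\eps\Delta+o_P(1).
\]
Since $h_{\theta_{k+1}}=S_kh_{\theta_k}$, Lemma~\ref{lem:height}(i) gives $n^{-1}\|h_{\theta_{k+1}}-S_kg_{\theta_k}\|_\infty\le e(\theta_k)$. For the remaining positions, note that $h_\theta$ and $g_\theta$ agree at $0$ and at $n$, so they differ by at most $\eps n$ within distance $\eps n$ of these points. Altogether,
\[
  e(\theta_{k+1})\le\max\{\eps,\ e(\theta_k)+3\eps\Delta\}+o_P(1).
\]
The number $m$ does not depend on $n$. By \eqref{eq:start} and induction,
\[
  \max_{0\le k\le m}e(\theta_k)\le(1+2\kappa\bar a+3\pi)\eps+o_P(1).
\]
The function $h_\theta$ is nonincreasing in $\theta$ and always lies between $g_\pi$ and $g_0$. Consecutive points among $0,\theta_0,\ldots,\theta_m,\pi$ are at most $\eps$ apart. By \eqref{eq:Lip}, the last bound therefore extends to all $\theta\ge0$ after adding $\eps$. As $\eps$ was arbitrary, $\sup_\theta e(\theta)=o_P(1)$. Uniformity in $v$ follows by taking a finite grid, since $C_{\Sigma_n(\theta)}$ is monotone in $v$ and $\Gamma_\theta$ is $1$-Lipschitz in $v$. This proves \eqref{eq:main}.

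Conversely, suppose that \eqref{eq:main} holds. Fix $u\in(0,1)$ and $\theta\in(0,\pi)$, and put $p=\partial_u\Gamma_\theta(u,v)$. Apply Proposition~\ref{prop:step} to $h=h_\theta$ and let $n\to\infty$. For fixed $\delta$ and $\Delta\downarrow0$, we obtain
\[
  \bigl|\Gamma_{\theta+\Delta}(u,v)-\Gamma_\theta(u,v)+\Delta\,a(u)f_\nu(p)\bigr|\le4\bar a\gamma(\delta)\Delta+o(\Delta).
\]
Divide by $\Delta$, and let first $\Delta$ and then $\delta$ tend to zero. By \eqref{eq:HJ}, $a(u)f_\nu(p)=I(u)I(p)$. As $v$ ranges over $(0,1)$, so does $p$, and \eqref{eq:match} follows.
\end{proof}

Counting time in swaps gives the sorting network that we set out to construct.

\begin{Cor}
\label{cor:network}
The sorting network generated by the Gaussian shaker process has the Gaussian limit \eqref{eq:gausslimit}. In particular, its empirical copula after half of the swaps converges in probability to the independence copula.
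\end{Cor}

\begin{proof}
The number of swaps up to time $\theta$ is the number of inversions, $\inv\Sigma_n(\theta)$. The ratio $2\inv(\sigma)/n^2$ is the probability that two independent points drawn from $C_\sigma$ are discordant. For $\theta\in[0,\pi]$, two independent points drawn from $\Gamma_\theta$ are discordant with probability $\theta/\pi$, and ties have probability zero. Theorem~\ref{thm:main} thus yields $\inv\Sigma_n(\theta)/N\to\theta/\pi$ in probability.

Let $t\in(0,1)$ and let $\eps>0$ be small. With probability tending to one, swap number $\lfloor tN\rfloor$ occurs between the times $\pi t-\eps$ and $\pi t+\eps$. Since swaps lower the empirical copula, we then have
\[
  C_{\Sigma_n(\pi t+\eps)}\le C_{\sigma_{\lfloor tN\rfloor}}\le C_{\Sigma_n(\pi t-\eps)} .
\]
By \eqref{eq:main} and \eqref{eq:Lip}, this proves the convergence for each fixed $t$. The cases $t=0$ and $t=1$ are trivial, and uniformity follows from monotonicity in $t$.
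\end{proof}

\section{Trajectories and projection copulas}
\label{sec:comp}

Corollary~\ref{cor:network} describes the permutation at one time. In this section, we show that the shaker network also resembles the geometric network along the trajectories of the labels. We then show that the limit of the oriented swap process has no comparable geometric description.

\subsection{Comparison with the geometric network}

Let $U_k(t)=\sigma_{\lfloor tN\rfloor}^{-1}(k)/n$ be the rescaled position of label $k$. Define its normal scores at the start and in the middle by
\[
  X_k=Q\left(\frac{k}{n+1}\right),\qquad Y_k=Q\left\{\frac{n\,U_k(1/2)}{n+1}\right\},
\]
and put $G_k(t)=\Phi(X_k\cos\pi t+Y_k\sin\pi t)$. Under \eqref{eq:gausslimit}, the empirical distribution of the points $(X_k,Y_k)$ converges to the bivariate standard normal law. The next result says that the network approximately rotates these points, even when they played no role in its definition.

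\begin{Prop}
\label{prop:paths}
For any random sorting networks with the Gaussian limit, and in particular for the Gaussian shaker network,
\[
  \frac1n\sum_{k=1}^n\sup_{t\in[0,1]}|U_k(t)-G_k(t)|=o_P(1).
\]
\end{Prop}

\begin{proof}
By passing to almost surely convergent subsequences, we may assume that the networks are deterministic. Let $K$ be uniformly distributed on $\{1,\ldots,n\}$. It suffices to show that $\sup_t|U_K(t)-G_K(t)|\to0$ in probability.

We first treat a fixed $t$. The cases $t\in\{0,1/2,1\}$ are trivial. Otherwise, let $t_1<t_2$ be the numbers $t$ and $1/2$ in increasing order. Let $(V_0,V_1,V_2)$ be a limit in distribution of $(U_K(0),U_K(t_1),U_K(t_2))$ along a subsequence. By \eqref{eq:gausslimit}, we can write
\[
  V_0=\Phi(X),\qquad V_j=\Phi(X\cos\pi t_j+Z_j\sin\pi t_j),\quad j\in\{1,2\},
\]
where each pair $(X,Z_j)$ consists of independent standard normal variables.

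A pair of labels which is inverted at time $t_1$ is still inverted at time $t_2$. By the portmanteau theorem, any two points $(v_0,v_1,v_2)$ and $(v_0',v_1',v_2')$ in the support of the limit satisfy
\begin{equation}
\label{eq:nouncross}
  v_0<v_0'\ \text{ and }\ v_1>v_1'\quad\Longrightarrow\quad v_2\ge v_2' .
\end{equation}
Suppose that the support of $(X,Z_1,Z_2)$ contains a point $(x,z_1,z_2)$ with $z_1>z_2$. Choose $z_2<b_2<b_1<z_1$. For sufficiently small $\eps>0$, \eqref{eq:nouncross} shows that, almost surely, $x<X<x+\eps$ and $Z_1\le b_1$ together imply $Z_2\le b_2$. Since each $Z_j$ is independent of $X$, this gives $\Phi(b_1)\le\Phi(b_2)$, a contradiction. Thus $Z_1\le Z_2$ almost surely, and as the two variables have the same law, $Z_1=Z_2$. This proves that $U_K(t)-G_K(t)\to0$ in probability.

To obtain uniformity in $t$, put $H_k(t)=C_{\sigma_{\lfloor tN\rfloor}}\{U_k(t),k/n\}$. A swap of $k$ with a smaller label lowers both $U_k$ and $H_k$ by $1/n$. A swap with a larger label raises $U_k$ by $1/n$ and leaves $H_k$ unchanged. Hence the total variation of $U_k$ on an interval $[t',t'']$ equals
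\[
  2\{H_k(t')-H_k(t'')\}+U_k(t'')-U_k(t').
\]
By \eqref{eq:gausslimit} and \eqref{eq:Lip}, this is at most $3|U_k(t'')-U_k(t')|+(t''-t')+o(1)$, uniformly in $k$. The function $G_k$ is Lipschitz with constant at most $2(|X_k|+|Y_k|)$. Dividing $[0,1]$ into $m$ equal intervals, we find
\[
  \sup_t|U_K(t)-G_K(t)|\le\frac{8(|X_K|+|Y_K|)+1}{m}+o_P(1).
\]
As $(X_K,Y_K)$ is tight and $m$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Comparison with the oriented swap process}

Angel, Holroyd and Romik~\cite{AHR} proved that the empirical copula of the oriented swap process at time $n\tau$, $0<\tau<2$, converges to an explicit copula $\Lambda_\tau$. We need its form only in a neighbourhood of $(1/2,1/2)$, where it is given by the rarefaction fan of the exclusion process:
\begin{equation}
\label{eq:osp}
  \Lambda_\tau(u,v)=\frac{u+v}{2}-\frac\tau4-\frac{(u-v)^2}{4\tau}.
\end{equation}
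Presniakov and Tiskin~\cite{PT} ask whether this limit is the copula of two projections of a rotation-invariant distribution, which need not be absolutely continuous. We exclude only an atom at the origin. This is exactly the condition for the projections to have continuous distributions, and hence a unique copula.

\begin{Prop}
\label{prop:osp}
Let $0<\tau<2$. Let $(X,Y)$ have a rotation-invariant distribution on $\bbR^2\setminus\{0\}$, and let $\alpha\in[0,\pi]$. Then $\Lambda_\tau$ is not the copula of $X$ and $X'=X\cos\alpha+Y\sin\alpha$.
\end{Prop}

\begin{proof}
Suppose that it is. By \eqref{eq:osp}, $\Lambda_\tau$ has density $1/(2\tau)$ near the centre, so $0<\alpha<\pi$. The pair $(X,X')$ has the law of $(R\cos(\psi+\alpha/2),R\cos(\psi-\alpha/2))$, where $R>0$ and $\psi$ is uniform on $(-\pi,\pi)$ and independent of $R$. The larger of the two components is $R\cos(|\psi|-\alpha/2)$. For $x>0$, it follows that
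\[
  \Pr\{0<\max(X,X')\le x\}-\Pr(0<X\le x)
  =\frac1\pi\int_0^{\alpha/2}\Pr(R\cos\beta\le x)\,\dd\beta
  \ge\frac{\alpha}{2\pi}\Pr(R\le x).
\]
With $u=\Pr(X\le x)$, the left-hand side equals $\Lambda_\tau(u,u)-\Lambda_\tau(1/2,1/2)-(u-1/2)$. By \eqref{eq:osp}, this vanishes for small $x$. Hence $R$ is bounded away from zero, and so $\Pr(|X|\le y,\,|X'|\le y)=0$ for small $y>0$. But \eqref{eq:osp} shows that this probability equals $\Pr(|X|\le y)^2/(2\tau)$, which is positive by rotation invariance. This is a contradiction.
\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

The Gaussian shaker process reproduces the limit of a rotating normal sample using only comparisons between neighbours. Its parameters do not depend on $n$, and within the class of shaker processes they are forced by the limit. The normal distribution enters through a single function, $I$, which serves both as the visiting rate and as the flux.

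The process is Markov from one pass to the next, and a pass may perform several swaps. If a chain with one swap per step is preferred, one can keep only the one-step transition probabilities of the shaker network. Corollary~\ref{cor:network} and Proposition~\ref{prop:paths} remain valid for that chain, but its transition rule is no longer explicit.

Two things are not proved here. Uniformity in the middle holds in the sense of empirical copulas, and we make no claim about the total variation distance to a uniform permutation. Also, we have settled the question of~\cite{PT} through its Markov alternative. Whether the Gaussian limit arises from the uniform distribution on a natural class of sorting networks remains open.

\appendix

\section{Appendix}

We prove the representation of the normal quantile function used in Proposition~\ref{prop:mixture}. Call $q$ a \emph{Pick function on $(0,1)$} if it is holomorphic on $\Omega$, real on $(0,1)$, and has positive imaginary part on the upper half-plane. By the classical representation theorem (Bhatia~\cite[Section~V.4]{Bhatia}), such a function with $q(1/2)=0$ can be written as
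\begin{equation}
\label{eq:nevanlinna}
  q(p)=\int_{[-1,1]}\frac{z}{1-\lambda z}\,\varrho(\dd\lambda),\qquad z=2p-1,
\end{equation}
for a finite positive measure $\varrho$. Showing that an inverse function is a Pick function by analytic continuation is a known technique; see, for example, Uchiyama~\cite{Uchiyama} for the gamma function. We apply it to the distribution function of the median of a uniform sample, which is a polynomial.

\begin{Prop}
\label{prop:pick}
The function $Q=\Phi^{-1}$ extends holomorphically to $\Omega$. There is a positive measure $\mu$ on $[1,\infty)$, finite on bounded sets, such that
\[
  Q'(p)=\int_{[1,\infty)}\left\{\frac1{(r-p)^2}+\frac1{(r-1+p)^2}\right\}\mu(\dd r),\qquad p\in(0,1).
\]
\end{Prop}

\begin{proof}
Let $F_m$ be the distribution function of the beta distribution $\mathcal B(m+1,m+1)$, regarded as a polynomial on $\bbC$. Its derivative is proportional to $x^m(1-x)^m$, so its only critical values are $0$ and $1$. Hence $F_m$ is a covering map over $\bbC\setminus\{0,1\}$. Since $\Omega$ is simply connected, the quantile function extends to a holomorphic function $Q_m$ on $\Omega$ with $F_m\{Q_m(p)\}=p$.

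If $Q_m(p)$ is real, then so is $p$. Thus $\Im Q_m$ has no zero in the upper half-plane, and it is positive there because $Q_m'(1/2)>0$. Consequently,
\[
  q_m:=\sqrt{8m}\,(Q_m-1/2)
\]
is a Pick function on $(0,1)$ with $q_m(1/2)=0$. Let $\varrho_m$ be its measure in \eqref{eq:nevanlinna}.

The law $\mathcal B(m+1,m+1)$ is that of the median of $2m+1$ independent uniform variables. By the asymptotic normality of the median, $q_m\to Q$ pointwise on $(0,1)$. Taking $p=3/4$ in \eqref{eq:nevanlinna} gives $\varrho_m([-1,1])\le3q_m(3/4)$, which is bounded. A subsequence of $(\varrho_m)$ therefore converges weakly, and $Q$ has a representation \eqref{eq:nevanlinna}. As $Q(1-p)=-Q(p)$, we may take $\varrho$ symmetric. The representation extends $Q$ holomorphically to $\Omega$, where the identity $\Phi\{Q(p)\}=p$ persists.

Next we show that $\varrho(\{0\})=0$. For $y>0$, symmetry gives $Q\{(1+\ii y)/2\}=\ii t$, with
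\[
  t=\int\frac{y}{1+\lambda^2y^2}\,\varrho(\dd\lambda)\ge\varrho(\{0\})\,y .
\]
The identity $\Phi(\ii t)=(1+\ii y)/2$ reads
\[
  \frac y2=\frac1{\sqrt{2\pi}}\int_0^te^{x^2/2}\,\dd x\ge\frac{t^3}{6\sqrt{2\pi}}.
\]
Thus $t=O(y^{1/3})$ as $y\to\infty$, and $\varrho$ has no atom at $0$.

Differentiating \eqref{eq:nevanlinna} now yields
\[
  Q'(p)=\int_{(0,1]}\left\{\frac2{(1-\lambda z)^2}+\frac2{(1+\lambda z)^2}\right\}\varrho(\dd\lambda).
\]
With $r=(1+\lambda)/(2\lambda)\in[1,\infty)$, we have $1-\lambda z=2\lambda(r-p)$ and $1+\lambda z=2\lambda(r-1+p)$. The required measure $\mu$ is the image of $\varrho(\dd\lambda)/(2\lambda^2)$ on $(0,1]$ under $\lambda\mapsto r$.
\end{proof}

\end{document}
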